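\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bW}{\underline{R}_{\mathrm{W}}}
\newcommand{\bC}{\underline{R}_{\mathrm{Ch}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dett}{det}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\haf}{haf}

\begin{document}
\title[Border ranks of the determinant and permanent]{Ulrich bundles and the border ranks of the determinant and permanent.}
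\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $n$ by $n$ determinant and permanent have border Waring rank $\Omega(4^n/n^{3/4})$ and border Chow rank $\Omega(2^n/n^{1/4})$. Each of these bounds exceeds the one given by the method of partial derivatives by a factor of order $n^{1/4}$, and the same gain holds for the Pfaffian and the hafnian. The proof splits the space of derivatives under the action of the diagonal variables, and applies to all the summands at once a flattening built from an Ulrich bundle on a quadratic Veronese variety.
\end{abstract}

\maketitle

\section{Introduction.}

Our goal is to show that the method of partial derivatives does not give the correct order of growth for the border ranks of the determinant $\dett_n$ and the permanent $\per_n$. For a complex form $F$ of degree $n$, the \emph{border Waring rank} $\bW(F)$ is the least $r$ such that $F$ is a limit of sums of $r$ powers of linear forms. The \emph{border Chow rank} $\bC(F)$ is the least $r$ such that $F$ is a limit of sums of $r$ products of linear forms. The latter is the top fan-in that a homogeneous depth three circuit needs in order to approximate $F$.

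The derivatives of $\dett_n$ are spanned by minors, and counting those of middle size gives the well-known inequalities
\begin{equation} \label{classical}
\bW(\dett_n) \geq \binom{n}{\lfloor n/2 \rfloor}^2 \sim \frac{2}{\pi} \cdot \frac{4^n}{n} \quad \text{and} \quad \bC(\dett_n) \geq \binom{n}{\lfloor n/2 \rfloor} \sim \sqrt{\frac{2}{\pi}} \cdot \frac{2^n}{\sqrt{n}}.
\end{equation}
Both hold for $\per_n$ as well. The first is Sylvester's catalecticant bound, applied to these forms by Gurvits (see \cite{LaTe}). The second comes from the work of Nisan and Wigderson \cite{NiWi}.

Landsberg and Ottaviani \cite{LaOt} generalized the catalecticant to flattenings defined by vector bundles. Using Koszul flattenings, Farnsworth \cite{Far} improved the first inequality in \eqref{classical} by a factor $1+\Theta(n^{-3})$. Guan \cite{Gua} studied such flattenings for products of linear forms, and Ilten and Teitler \cite{IlTe} found the Chow ranks for $n=3$. As far as we know, neither inequality has been improved by an unbounded factor. If limits are not allowed, the Waring rank is known to be $\Omega(4^n/\sqrt{n})$ by work of Ranestad and Schreyer \cite{RaSc}, Shafiei \cite{Sha}, and Derksen and Teitler \cite{DeTe}. Those arguments bound the length of an apolar scheme, and do not apply to border rank.

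Our main result, Theorem \ref{main theorem}, gives explicit lower bounds for a class of forms that includes $F=\dett_n$ and $F=\per_n$. For these two forms and all sufficiently large $n$, it shows that
\begin{equation*}
\bW(F) \geq n^{1/4} \binom{n}{\lfloor n/2 \rfloor}^2 \quad \text{and} \quad \bC(F) \geq \frac{\sqrt{2}}{3}\, n^{1/4} \binom{n}{\lfloor n/2 \rfloor}.
\end{equation*}
The proof is guided by the identity
\begin{equation} \label{gamma}
\sum_{j=0}^n \binom{n}{j}^2 t^j=\sum_{0 \leq a \leq n/2} \frac{n!}{a!\,a!\,(n-2a)!}\, t^a (1+t)^{n-2a}.
\end{equation}
The left side is the Hilbert series of the space of derivatives of $F$. Under differentiation by the diagonal variables alone, this space splits into shifted copies of the coinvariant rings $\CC[y_1,\dots,y_m]/(y_1^2,\dots,y_m^2)$ of the groups $\{\pm 1\}^m$, with $m=n-2a$, and the right side counts the copies. The catalecticant sees only the middle degree of each. We construct one flattening that sees more of each of many summands.

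The vector bundle we use is due to Eisenbud and Schreyer \cite{EiSc2}, and its interaction with the Koszul complex is the one behind their formulas for resultants \cite{EiSc1}. The idea of capturing the border rank of a monomial by a single Young flattening is due to Oeding \cite{Oed}. Proposition \ref{ulrich prop} is a version of it for squarefree monomials, for which we give a proof but claim no novelty. The further ingredients are the two rank estimates of Section \ref{products} and the block decomposition of Section \ref{main section}.

We do not determine the true order of growth of either rank. Glynn's formula \cite{Gly} gives $\bC(\per_n) \leq 2^{n-1}$, so in that case the remaining gap is a factor of order $n^{1/4}$. For $\bW$ the known upper bounds are much larger, but flattenings cannot prove a lower bound beyond the cactus rank (\cite{Gal}, \cite{Buc}), which here is at most $\binom{2n}{n}$ (\cite{BeRa}; see \cite{DeTe}). Thus they can gain at most another factor of order $n^{1/4}$. It would be interesting to know whether they do.

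\section{Preliminaries and notation}

Let $V$ be the complex vector space spanned by a finite set of variables $x_e$. The ring $S=\Sym(V^*)=\CC[\partial_e]$ acts on $\Sym(V)$ by differentiation, and it is also the ring of polynomial functions on $V$. For $g \in S_n$ and $F \in \Sym^n(V)$ let $\la g,F \ra$ be the number obtained by applying $g$ to $F$. We write $[\mathbf{m}] f$ for the coefficient of the monomial $\mathbf{m}$ in the polynomial $f$. For $\ell,\ell_1,\dots,\ell_n \in V$,
\begin{equation} \label{evaluation}
\la g,\ell^n \ra=n!\, g(\ell) \quad \text{and} \quad \la g,\ell_1 \cdots \ell_n \ra=[y_1 \cdots y_n]\, g(y_1 \ell_1+\cdots+y_n \ell_n).
\end{equation}
The second formula follows from the first by taking $\ell=\sum y_i \ell_i$. We apply these operations to matrices entry by entry.

Let $M$ be a matrix with entries in $S_n$. The associated \emph{flattening} is the linear map $F \mapsto \la M,F \ra$. Matrix rank is subadditive, and the matrices of rank at most a given number form a closed set. Therefore
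\begin{equation} \label{waring method}
\rank \la M,F \ra \leq \bW(F) \cdot \max_{\ell \in V} \rank M(\ell)
\end{equation}
and
\begin{equation} \label{chow method}
\rank \la M,F \ra \leq \bC(F) \cdot \max_{\ell_1,\dots,\ell_n \in V} \rank \la M,\ell_1 \cdots \ell_n \ra.
\end{equation}

Let $c(F)$ be the dimension of the span of the derivatives of $F$ of order $\lfloor n/2 \rfloor$. The method of partial derivatives gives
\begin{equation} \label{partials}
\bW(F) \geq c(F) \quad \text{and} \quad \bC(F) \geq c(F) \Big/ \binom{n}{\lfloor n/2 \rfloor}.
\end{equation}
Write $\pf_n$ for the Pfaffian of a generic skew-symmetric matrix of size $2n$, and $\haf_n$ for the hafnian of a generic symmetric matrix of size $2n$. Both have degree $n$. Counting subdeterminants, subpermanents, sub-Pfaffians and subhafnians gives
\begin{equation} \label{catalecticants}
\begin{split}
c(\dett_n)=c(\per_n)&=\binom{n}{\lfloor n/2 \rfloor}^2 \sim \frac{2 \cdot 4^n}{\pi n}, \\
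c(\pf_n)=c(\haf_n)&=\binom{2n}{2\lfloor n/2 \rfloor} \sim \frac{4^n}{\sqrt{\pi n}}.
\end{split}
\end{equation}

Complexes are indexed cohomologically. A subscript on a graded module denotes a graded piece, and $h^j$ means $\dim H^j$.

\section{An Ulrich bundle on projective space}

Fix an integer $k \geq 2$, let $R=\CC[z_1,\dots,z_k]$ be the coordinate ring of $\PP^{k-1}$, and put
\begin{equation}
N=(k-1)! \quad \text{and} \quad q=2^{k-1} N.
\end{equation}
Multiplication of binary linear forms defines a finite flat map $\pi:(\PP^1)^{k-1} \rightarrow \PP^{k-1}$ of degree $N$, with $\pi^* \OO(1)=\OO(1,\dots,1)$. Following \cite{EiSc2}, let
\begin{equation}
\EE=\pi_* \OO(1,3,\dots,2k-3).
\end{equation}
This is a vector bundle of rank $N$. The projection and K\"unneth formulas give
\begin{equation*}
H^*(\EE(t))=\bigotimes_{i=1}^{k-1} H^*(\PP^1,\OO(2i-1+t)) \quad \text{and} \quad \chi(\EE(t))=\prod_{i=1}^{k-1} (t+2i).
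\end{equation*}
Hence for $0 \leq j \leq k-1$ the group $H^j(\EE(t))$ is zero except in the cases
\begin{equation} \label{table}
t=-2j-1, \qquad j=0 \ \text{and} \ t \geq 0, \qquad j=k-1 \ \text{and} \ t \leq -2k.
\end{equation}
In particular $h^0(\EE)=q$, and $\EE(-2),\EE(-4),\dots,\EE(-2k+2)$ have no cohomology. This vanishing says that $\EE$ is an \emph{Ulrich bundle} for $\OO(2)$.

Put $m_j=h^j(\EE(-2j-1))=(-1)^j \chi(\EE(-2j-1))$. Since $\chi(\EE(t))$ is monic of degree $k-1$, its difference of order $k-1$ with step $2$ is $2^{k-1}(k-1)!$. That is,
\begin{equation} \label{difference}
\sum_{j=0}^{k-1} \binom{k-1}{j} m_j=q.
\end{equation}

Choose bases of $H^0(\EE)$ and $\Hom(\EE,\OO(k))$. Let $U$ be the matrix whose entry in the position given by the basis vectors $u$ and $v$ is $v(u) \in R_k$.

\begin{proposition} \label{ulrich prop}
The matrix $U$ is square of size $q$, and $\rank U(p) \leq N$ for every $p \in \CC^k$. The matrix $U_0=[z_1 \cdots z_k]\, U$ is invertible.
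\end{proposition}
\begin{proof}
We have $U(0)=0$, and for $p \neq 0$ the matrix $U(p)$ factors through the fiber of $\EE$ at $[p]$. This proves the bound on the rank.

The Koszul complex of $z_1^2,\dots,z_k^2$ is an exact sequence of bundles
\begin{equation*}
0 \rightarrow \OO(-2k) \rightarrow \OO(-2k+2)^{\oplus k} \rightarrow \cdots \rightarrow \OO(-2)^{\oplus k} \rightarrow \OO \rightarrow 0.
\end{equation*}
Tensor it with a vector bundle $\FF$ and break it into $k-1$ short exact sequences. The composite of the connecting homomorphisms is a map
\begin{equation*}
\delta_\FF:H^0(\FF) \rightarrow H^{k-1}(\FF(-2k)).
\end{equation*}
It is natural in $\FF$ and vanishes on $\sum_i z_i^2 H^0(\FF(-2))$.

For $\FF=\EE$ the intermediate terms have no cohomology, so $\delta_\EE$ is an isomorphism. By Serre duality its target is dual to $\Hom(\EE,\OO(k))$. It follows that $U$ is square and that the pairing
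\begin{equation*}
(u,v) \mapsto v(\delta_\EE(u))=\delta_{\OO(k)}(v(u)) \in H^{k-1}(\OO(-k)) \simeq \CC
\end{equation*}
is perfect. The functional $\delta_{\OO(k)}$ on $R_k$ kills every monomial other than $z_1 \cdots z_k$. So the matrix of this pairing is a scalar multiple of $U_0$, and $U_0$ is invertible.
\end{proof}

We will apply $U$ to products of more than $k$ linear forms, using ordinary derivatives to make up the difference in degree.

\section{Flattenings of a product of linear forms} \label{products}

Keep $k$ fixed, let $\sigma \geq 0$ be an integer, and put $m=k+2\sigma$. For a subset $C$ of $\{1,\dots,m\}$ write $y^C=\prod_{i \in C} y_i$. Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a sequence of linear forms in $y_1,\dots,y_m$. Define a block matrix $\Phi_\sigma(\lambda)$, whose rows and columns of blocks are indexed by the $\sigma$-element subsets of $\{1,\dots,m\}$, by
\begin{equation}
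\Phi_\sigma(\lambda)_{C,D}=[y_1 \cdots y_m]\, y^C y^D\, U(\lambda_1,\dots,\lambda_k).
\end{equation}
The two lemmas of this section determine its generic rank to within a factor of $3$. The second is needed only for the Chow rank.

\begin{lemma} \label{lower lemma}
For all $\lambda$ in a non-empty Zariski open set,
\begin{equation*}
\rank \Phi_\sigma(\lambda) \geq \binom{2\sigma+1}{\sigma} q.
\end{equation*}
\end{lemma}
\begin{proof}
It is enough to find one such $\lambda$. Take $\lambda_i=y_i$ for $i<k$ and $\lambda_k=y_k+\cdots+y_m$. Keep only the blocks for which $C$ and $D$ lie in the set $\{k,\dots,m\}$, which has $2\sigma+1$ elements. If $C$ meets $D$, the block is zero. Otherwise exactly one index $j \geq k$ lies outside $C \cup D$, and the block is $[y_1 \cdots y_{k-1} y_j]\, U(\lambda)=U_0$.

After relabeling each $D$ by its complement, our submatrix is therefore $Z \otimes U_0$. Here $Z$ is the square matrix recording the inclusions of $\sigma$-element subsets (rows) in $(\sigma+1)$-element subsets (columns). Let $Y$ be the corresponding matrix for the sizes $\sigma-1$ and $\sigma$. The matrices $ZZ^t$ and $Y^tY$ agree off the diagonal, and their diagonal entries are $\sigma+1$ and $\sigma$. Thus $ZZ^t=Y^tY+I$ is positive definite, and $Z$ is invertible. So is $U_0$, by Proposition \ref{ulrich prop}.
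\end{proof}

Specializing $\lambda$ can only lower the rank, so it does not directly give an upper bound. We instead factor $\Phi_\sigma(\lambda)$ through a cohomology group, whose dimension can only rise under specialization.

\begin{lemma} \label{upper lemma}
For every $\lambda$,
\begin{equation*}
\rank \Phi_\sigma(\lambda) \leq 3 \binom{2\sigma}{\sigma} q.
\end{equation*}
\end{lemma}
\begin{proof}
For a vector bundle $\FF$ on $\PP^{k-1}$, let $\Gamma(\FF)$ be the \v{C}ech complex of $\bigoplus_{t \in \ZZ} \FF(t)$ for the standard affine cover. It is a complex of graded $R$-modules with $H^j(\Gamma(\FF))_t=H^j(\FF(t))$. Put $r=\lfloor k/2 \rfloor-1$, so that $0 \leq r \leq k-2$. Let $\tau \Gamma(\FF) \subseteq \Gamma(\FF)$ be the canonical truncation, which has the same cohomology in degrees $j \leq r$ and none in higher degrees.

By \eqref{table} the modules $H^j(\Gamma(\EE))$ for $1 \leq j \leq r$ have finite length, and $H^0(\Gamma(\EE))$ is finitely generated. So there is a quasi-isomorphism $G \rightarrow \tau \Gamma(\EE)$ from a bounded complex $G$ of finitely generated graded free $R$-modules. Each basis vector $u \in H^0(\EE)$ is represented by a cocycle $\tilde{u} \in G^0$ of degree zero. Each basis vector $v \in \Hom(\EE,\OO(k))$ induces a chain map $G \rightarrow \tau \Gamma(\OO(k))$. Since $r \leq k-2$, the inclusion of $R(k)$ in $\tau \Gamma(\OO(k))$ is a quasi-isomorphism. As $G$ is bounded and free, our chain map lifts up to homotopy to a chain map $\tilde{v}:G \rightarrow R(k)$. Passing to $H^0$ shows that
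\begin{equation} \label{lift}
\tilde{v}(\tilde{u})=v(u).
\end{equation}

Let $B=\CC[y_1,\dots,y_m]/(y_1^2,\dots,y_m^2)$, and write $B^\lambda$ for $B$ regarded as an $R$-algebra by $z_i \mapsto \lambda_i$. Set
\begin{equation*}
H(\lambda)=H^0(B^\lambda \otimes_R G)_\sigma.
\end{equation*}
A row index $(C,u)$ of $\Phi_\sigma(\lambda)$ determines the class of $y^C \otimes \tilde{u}$ in $H(\lambda)$. A column index $(D,v)$ determines a linear functional on $H(\lambda)$: apply $1 \otimes \tilde{v}$ to land in $B_{\sigma+k}$, multiply by $y^D$, and take the coefficient of $y_1 \cdots y_m$. By \eqref{lift}, the value of this functional on this class is the corresponding entry of $\Phi_\sigma(\lambda)$. Hence $\rank \Phi_\sigma(\lambda) \leq \dim H(\lambda)$.

The complex $(B^\lambda \otimes_R G)_\sigma$ consists of fixed finite dimensional spaces, and its differentials are polynomial in $\lambda$. So $\dim H(\lambda)$ takes its minimum on a dense open set, while $\rank \Phi_\sigma(\lambda)$ takes its maximum on a dense open set. Comparing the two at a point of both sets gives
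\begin{equation} \label{specialize}
\rank \Phi_\sigma(\lambda) \leq \dim H(\lambda^0) \quad \text{for all $\lambda$, where} \quad \lambda^0=(y_1,\dots,y_k).
\end{equation}
Let $K$ be the Koszul complex of $z_1^2,\dots,z_k^2$ over $R$, so that $K^{-p}$ is a sum of $\binom{k}{p}$ copies of $R(-2p)$. The $R$-module $B^{\lambda^0}$ is the tensor product over $\CC$ of $R/(z_1^2,\dots,z_k^2)$ and a graded space with Hilbert series $(1+t)^{2\sigma}$. Since $K$ resolves $R/(z_1^2,\dots,z_k^2)$, we get
\begin{equation} \label{kunneth}
\dim H(\lambda^0) \leq \binom{2\sigma}{\sigma} \sum_{t \in \ZZ} d_t, \quad \text{where} \quad d_t=\dim H^0(K \otimes_R \tau \Gamma(\EE))_t.
\end{equation}

It remains to prove that $\sum d_t \leq 3q$. Each term of $\Gamma(\EE)$ is a sum of modules on which some $z_i$ is invertible, so $K \otimes \Gamma(\EE)$ is acyclic. With $Q=\Gamma(\EE)/\tau \Gamma(\EE)$, it follows that $H^0(K \otimes \tau \Gamma(\EE)) \simeq H^{-1}(K \otimes Q)$. Filtering each of these two tensor products by the cohomological degree in $K$ gives the two estimates
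\begin{equation*}
d_t \leq \sum_{j=0}^{r} \binom{k}{j} h^j(\EE(t-2j)) \quad \text{and} \quad d_t \leq \sum_{j=r+1}^{k-1} \binom{k}{j+1} h^j(\EE(t-2j-2)).
\end{equation*}
Use the first when $t \leq 0$ and the second when $t \geq 1$. By \eqref{table} they show that $d_t=0$ for $|t| \geq 2$, and that
\begin{equation*}
d_0 \leq q, \qquad d_{-1} \leq \sum_{j=0}^r \binom{k}{j} m_j, \qquad d_1 \leq \sum_{j=r+1}^{k-1} \binom{k}{j+1} m_j.
\end{equation*}
For $j \leq r$ we have $\binom{k}{j}=\frac{k}{k-j} \binom{k-1}{j} \leq 2 \binom{k-1}{j}$. For $j>r$ we have $\binom{k}{j+1}=\frac{k}{j+1} \binom{k-1}{j} \leq 2 \binom{k-1}{j}$. So $d_{-1}+d_1 \leq 2q$ by \eqref{difference}, and the lemma follows from \eqref{specialize} and \eqref{kunneth}.
\end{proof}

\section{The border ranks of the determinant and permanent.} \label{main section}

From here on the variables $x_e$ are indexed by the edges of the complete graph on the $2n$ vertices $1,\dots,n,1',\dots,n'$. For a set $\mu$ of edges write $x^\mu=\prod_{e \in \mu} x_e$ and $\partial^\mu=\prod_{e \in \mu} \partial_e$. A \emph{matching form} is a linear combination of the monomials $x^\mu$ for which $\mu$ is a perfect matching. The Pfaffian and the hafnian are matching forms. So are the determinant and the permanent of the matrix $(x_{ij'})$.

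Call a set $X$ of vertices \emph{transversal} if it contains no pair $\{i,i'\}$. For such a set, let $X'$ be its image under the involution $i \leftrightarrow i'$, and let
\begin{equation*}
T(X)=\{1 \leq i \leq n \ | \ i \notin X \ \text{and} \ i' \notin X \}.
\end{equation*}
Given a matching form $F$, call a transversal set $X$ \emph{admissible} if there are perfect matchings $\mu_X$ of $X$ and $\nu_X$ of $X'$ such that
\begin{equation} \label{admissible}
\gamma_X=\Big[ x^{\mu_X} x^{\nu_X} \prod_{i \in T(X)} x_{ii'} \Big] F \neq 0.
\end{equation}
Let $A_a(F)$ be the number of admissible sets with $2a$ elements.

For the determinant and the permanent, the admissible sets are the sets $I \cup J'$ with $I$ and $J$ disjoint subsets of $\{1,\dots,n\}$ of equal size. For the Pfaffian and the hafnian, every transversal set of even size is admissible. Thus
\begin{equation} \label{counts}
A_a(\dett_n)=A_a(\per_n)=\binom{n}{2a} \binom{2a}{a}, \qquad A_a(\pf_n)=A_a(\haf_n)=\binom{n}{2a} 4^a.
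\end{equation}
Our bounds are expressed in terms of the sums
\begin{equation}
b_s(F)=\sum_{a=0}^s A_a(F) \binom{2(s-a)+1}{s-a},
\end{equation}
which we estimate first.

\begin{lemma} \label{asymptotic lemma}
Let $F$ be one of $\dett_n$, $\per_n$, $\pf_n$, $\haf_n$, and let $s=\lfloor n/4+3\sqrt{n}/16 \rfloor$. Then
\begin{equation*}
\liminf_{n \rightarrow \infty} \frac{2^{n-2s-1}\, b_s(F)}{n^{1/4}\, c(F)}>1.
\end{equation*}
\end{lemma}
\begin{proof}
Writing $\sigma=s-a$, we have
\begin{equation} \label{rewritten}
2^{n-2s-1}\, b_s(F)=\sum_{a=0}^s 2^{n-2a} A_a(F) \cdot 2^{-2\sigma-1} \binom{2\sigma+1}{\sigma}.
\end{equation}
Fix $0<t_0<t_1$, and keep only the terms for which $t=4\sigma/\sqrt{n}$ lies in $[t_0,t_1]$. For these terms $2a=n/2+(3/4-t)\sqrt{n}/2+O(1)$, and Stirling's formula gives, uniformly,
\begin{equation*}
\binom{n}{2a} \sim 2^n \sqrt{\frac{2}{\pi n}}\, e^{-(t-3/4)^2/2} \quad \text{and} \quad \binom{2a}{a} \sim \frac{2 \cdot 4^a}{\sqrt{\pi n}}.
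\end{equation*}
By \eqref{catalecticants} and \eqref{counts}, in all four cases the two factors of a term of \eqref{rewritten} therefore satisfy
\begin{equation*}
2^{n-2a} A_a(F) \sim \sqrt{2}\, c(F)\, e^{-(t-3/4)^2/2} \quad \text{and} \quad 2^{-2\sigma-1} \binom{2\sigma+1}{\sigma} \sim \frac{1}{\sqrt{\pi \sigma}}=\frac{2 n^{-1/4}}{\sqrt{\pi t}}.
\end{equation*}
Consecutive values of $t$ differ by $4/\sqrt{n}$, so the terms kept form a Riemann sum. Letting $n \rightarrow \infty$, and afterwards $t_0 \rightarrow 0$ and $t_1 \rightarrow \infty$, shows that the lower limit in the statement is at least
\begin{equation*}
J=\frac{1}{\sqrt{2\pi}} \int_0^\infty t^{-1/2} e^{-(t-3/4)^2/2}\, dt=\frac{e^{-9/32}}{\sqrt{2\pi}} \sum_{j \geq 0} \frac{(3/4)^j}{j!} I_j,
\end{equation*}
where $I_j=\int_0^\infty t^{j-1/2} e^{-t^2/2}\, dt$. Integration by parts gives $I_{j+2}=(j+\frac{1}{2}) I_j$. In terms of Euler's gamma function, $I_0=2^{-3/4} \Gamma(1/4)>2.15$ and $I_1=2^{-1/4} \Gamma(3/4)>1.03$. The terms of the series with $j \leq 4$ thus have sum greater than
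\begin{equation*}
2.15 \left(1+\frac{9}{64}+\frac{135}{8192} \right)+1.03 \left(\frac{3}{4}+\frac{27}{256} \right)>3.36.
\end{equation*}
Since $e^{-9/32}/\sqrt{2\pi}>0.3$, we obtain $J>1$.
\end{proof}

\begin{theorem} \label{main theorem}
Let $F$ be a matching form of degree $n$, and let $s$ be an integer with $0 \leq 2s \leq n-2$. Then
\begin{equation} \label{explicit}
\bW(F) \geq 2^{n-2s-1}\, b_s(F) \quad \text{and} \quad \bC(F) \geq \frac{b_s(F)}{3 \binom{2s}{s}}.
\end{equation}
In particular, if $F$ is one of $\dett_n$, $\per_n$, $\pf_n$, $\haf_n$ and $n$ is sufficiently large, then
\begin{equation} \label{asymptotic}
\bW(F) \geq n^{1/4}\, c(F) \quad \text{and} \quad \bC(F) \geq \frac{\sqrt{2}}{3}\, n^{1/4}\, c(F) \Big/ \binom{n}{\lfloor n/2 \rfloor}.
\end{equation}
\end{theorem}
\begin{proof}
Put $k=n-2s \geq 2$, and let $U$, $N$ and $q$ be as in Proposition \ref{ulrich prop}. Write $y_i=\partial_{ii'}$, and let $\lambda=(\lambda_1,\dots,\lambda_k)$ be linear forms in $y_1,\dots,y_n$. For each admissible set $X$, fix matchings $\mu_X$ and $\nu_X$ satisfying \eqref{admissible}. Consider the pairs $(X,C)$ in which $X$ is admissible of size $2a \leq 2s$ and $C$ is a subset of $T(X)$ of size $s-a$. Define a block matrix $M$, indexed on both sides by these pairs, by
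\begin{equation} \label{M def}
M_{(X,C),(Y,D)}=(\partial^{\mu_X} y^C)\, (\partial^{\nu_Y} y^D)\, U(\lambda).
\end{equation}
The two factors in parentheses have degree $s$, so the entries of $M$ lie in $S_n$.

We first bound the two maxima in \eqref{waring method} and \eqref{chow method}. For $\ell \in V$, the matrix $M(\ell)$ is the Kronecker product of a matrix of rank at most one with a value of $U$. By Proposition \ref{ulrich prop},
\begin{equation} \label{on powers}
\rank M(\ell) \leq N.
\end{equation}
Given $\ell_1,\dots,\ell_n \in V$, evaluate $M$ at $w_1 \ell_1+\cdots+w_n \ell_n$, where the $w_i$ are new variables. Then $\lambda$ becomes a sequence $\lambda^*$ of linear forms in the $w_i$. Modulo $w_1^2,\dots,w_n^2$, each factor in parentheses in \eqref{M def} becomes a linear combination of squarefree monomials of degree $s$. By \eqref{evaluation}, the matrix $\la M,\ell_1 \cdots \ell_n \ra$ is therefore obtained from $\Phi_s(\lambda^*)$ by multiplying on the left and on the right by constant matrices. Lemma \ref{upper lemma} gives
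\begin{equation} \label{on products}
\rank \la M,\ell_1 \cdots \ell_n \ra \leq 3 \binom{2s}{s} q.
\end{equation}

Next we compute $\la M,F \ra$. Regard a monomial in the $\partial_e$ as a multigraph. If it occurs in the block \eqref{M def}, then it is $\partial^{\mu_X} \partial^{\nu_Y}$ times a monomial in the $y_i$. The degree of the vertex $i$ minus the degree of the vertex $i'$ is then $\epsilon_X(i)-\epsilon_Y(i)$, where
\begin{equation*}
\epsilon_X(i)=\begin{cases} 1 & \text{if $i \in X$,} \\ -1 & \text{if $i' \in X$,} \\ 0 & \text{otherwise.} \end{cases}
\end{equation*}
Such a monomial pairs to zero with $F$ unless it is a perfect matching. In that case $\epsilon_X=\epsilon_Y$, and so $X=Y$. Hence $\la M,F \ra$ is a direct sum of matrices, one for each admissible set $X$ of size at most $2s$.

Fix such a set $X$, of size $2a$. The set $T=T(X)$ has $n-2a=k+2(s-a)$ elements. The only monomial in the $y_i$ that completes $\partial^{\mu_X} \partial^{\nu_X}$ to a perfect matching is $y^T$. So the $(C,D)$ block of the summand indexed by $X$ is
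\begin{equation*}
\gamma_X \cdot [y^T]\, y^C y^D\, U(\lambda).
\end{equation*}
In other words this summand is $\gamma_X \Phi_{s-a}(\lambda|_T)$, where $\lambda|_T$ is obtained from $\lambda$ by setting $y_i=0$ for $i \notin T$.

Each of the finitely many linear maps $\lambda \mapsto \lambda|_T$ is surjective. We may therefore choose $\lambda$ so that the inequality of Lemma \ref{lower lemma} holds for all the summands at once. Since every $\gamma_X$ is non-zero, this choice gives
\begin{equation} \label{on F}
\rank \la M,F \ra \geq q\, b_s(F).
\end{equation}
As $q/N=2^{n-2s-1}$, the inequalities \eqref{explicit} follow on substituting \eqref{on powers}, \eqref{on products} and \eqref{on F} into \eqref{waring method} and \eqref{chow method}.

Finally, take $s$ as in Lemma \ref{asymptotic lemma}. That lemma and \eqref{explicit} give the first inequality of \eqref{asymptotic}. They also give the second, because $s \sim n/4$ and hence
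\begin{equation*}
2^{n-2s-1} \binom{2s}{s} \sim \frac{2^{n-1}}{\sqrt{\pi s}} \sim \frac{1}{\sqrt{2}} \binom{n}{\lfloor n/2 \rfloor}. \qedhere
\end{equation*}
\end{proof}

The explicit bound is already useful for some small $n$. With $n=7$ and $s=2$ it shows that $\dett_7$ and $\per_7$ have border Waring rank at least $4(10+42 \cdot 3+210)=1384$. For comparison, \eqref{partials} gives $1225$, and the formula of \cite{Far} gives $1259$ for the determinant.

The proof also shows where the exponent $1/4$ comes from. The sizes $n-2a$ of the summands that matter in \eqref{gamma} vary over a range of order $\sqrt{n}$, while a single value of $k$ has to serve for all of them. A summand of size $k+2\sigma$ contributes a fraction of order $\sigma^{-1/2}$ of its dimension to our bound. For typical $\sigma$ this is of order $n^{-1/4}$, whereas the middle degree accounts for a fraction of order $n^{-1/2}$.

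\end{document}
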